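\documentclass[12pt]{article}
\usepackage{amsfonts, amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\title{\bf An elementary approach to the nucleus of a $Q$-polynomial distance-regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The nucleus of a $Q$-polynomial distance-regular graph is a module for the subconstituent algebra, introduced by Terwilliger. He proved that its irreducible submodules are thin and are determined up to isomorphism by their endpoints. For a nonbipartite dual polar graph he found a basis for the nucleus, indexed by the projective geometry $L_D(q)$, together with the action of the adjacency and dual adjacency matrices. We give short proofs of all these results. The general statements come from a triangular matrix of inner products and a dimension count. The basis comes from a criterion for two vertices to be at maximal distance, and no prior knowledge of the irreducible modules is needed. The basis and the action turn out to be valid for the bipartite dual polar graphs as well.

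\medskip
\noindent {\bf Keywords}. Nucleus; subconstituent algebra; thin module; dual polar graph.
\hfil\break
\noindent {\bf 2020 Mathematics Subject Classification}. Primary: 05E30. Secondary: 05C50, 51A50.
\end{abstract}

\section{Introduction}

Our subject is the nucleus of a $Q$-polynomial distance-regular graph, which was introduced by Terwilliger in \cite{nucleus}. For background on these graphs, see \cite{BI, BCN, survey}.
\medskip

\noindent We first recall the results of \cite{nucleus}; the notation is explained in Sections 2 and 3. Let $\Gamma$ be a $Q$-polynomial distance-regular graph with diameter $D\geq 1$ and standard module $V$. Fix a vertex $x$, with subconstituent algebra $T$. An irreducible $T$-module with endpoint $r$, dual endpoint $t$, and diameter $d$ is said to have displacement $r+t-D+d$. The irreducible $T$-modules of displacement $0$ span the nucleus $\mathcal N$. Terwilliger proved the following.
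\begin{enumerate}
\item[(i)] An irreducible $T$-submodule of $\mathcal N$ is thin, has $t=r$ and $d=D-2r$, and is determined up to isomorphism by $r$ \cite[Propositions~6.10, 6.11]{nucleus}.
\item[(ii)] By \cite[Theorem~7.5]{nucleus}, $\mathcal N$ is the direct sum of the subspaces
\[
\mathcal N_i=(E^*_0V+\cdots+E^*_iV)\cap(E_0V+\cdots+E_{D-i}V)\qquad(0\leq i\leq D).
\]
\item[(iii)] If $\Gamma$ is a nonbipartite dual polar graph, then the connected components of the subconstituents are indexed by the subspaces of $x$. Their characteristic vectors form an orthogonal basis for $\mathcal N$, on which $A,A^*$ act by explicit formulas \cite[Theorems~11.5, 13.10, 13.11]{nucleus}.
\end{enumerate}
In \cite{nucleus}, the proof of (i) uses the structure theory of tridiagonal pairs \cite{ITT}, a strengthened form of a characterization of Leonard systems from \cite{split}, and the invertibility of $A_D$ and $A^*_D$. Item (ii) is read off from the displacement and split decompositions \cite{ds}. The proof of (iii) uses the thinness and the intersection numbers of all the irreducible $T$-modules of a dual polar graph \cite{sub3}, and then the theory of weak-geodetically closed subgraphs \cite{weng}. The nucleus has since been found for the Johnson graphs \cite{johnson} and the Grassmann graphs \cite{grassmann}.
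\medskip

\noindent We will prove (i)--(iii) without invoking any of these tools. We quote only the standard facts (Q1)--(Q4) in Section 2 and (P1)--(P3) in Section 5.
\medskip

\noindent There are two main steps. The first concerns a nonzero $v\in E^*_rV$ and the Bose-Mesner algebra $M$. We show that $\dim Mv\geq D-2r+1$, and that $Mv$ is a $T$-module if equality holds (Lemma \ref{lem:key}). This gives thinness at once. Applied to a sum of two vectors, it also gives the isomorphism in (i). The second step concerns a dual polar graph. If $\partial(x,y)+\partial(x,z)=D$, then the subspaces $x\cap y$ and $x\cap z$ decide whether $\partial(y,z)=D$ (Lemma \ref{lem:opp}). This forces every irreducible $T$-module of displacement $0$ into the span of the proposed basis, whether or not $\Gamma$ is bipartite.
\medskip

\noindent Several ingredients go back to earlier work. The inequalities $2r+d\geq D$ and $2t+d\geq D$ are due to Caughman \cite[Lemmas~5.1, 7.1]{caughman}. Tanaka \cite[Section~5]{tanaka} drew from them the numerical part of (i), and reported the thinness as a communication from Terwilliger. Lemma \ref{lem:key} is a close relative of Suzuki's results on tight vectors \cite{suzuki}; see Go and Terwilliger \cite{GT} for $r=1$. We claim no priority for its statement. The integer $w$ in its proof is the width of Brouwer, Godsil, Koolen, and Martin \cite{BGKM}, taken for a vector instead of a subset. The idea of using $A_D$ to pass from $E^*_rV$ to $E^*_{D-r}V$ is from \cite{nucleus}. Our proof of (ii) is a condensed form of arguments in \cite{ITT, ds}. The vectors $\eta^\vee$ of Section 6 go back to Delsarte \cite{delsarte}, and are used for the nucleus in \cite{grassmann, johnson}; see also \cite[Section~5]{tanaka}. A link between the symplectic dual polar graphs and $L_D(q)$ appears in \cite{BCV}. The eigenvalue test for connectivity in Section 7 is a standard device; see for example \cite{CK}.
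\medskip

\noindent Sections 2--4 treat an arbitrary $Q$-polynomial distance-regular graph, and Sections 5--7 treat the dual polar graphs. Items (i), (ii) are Theorems \ref{thm:thin}, \ref{thm:iso}, \ref{thm:split}. Item (iii) is contained in Theorems \ref{thm:action}, \ref{thm:basis}, \ref{thm:conn}.

\section{$Q$-polynomial distance-regular graphs}

Throughout the paper, $\Gamma$ is a distance-regular graph with vertex set $X$, distance function $\partial$, and diameter $D\geq 1$. We give $V=\mathbb C^X$ the Hermitean form $\langle\,,\,\rangle$ for which the coordinate vectors $\hat y$ $(y\in X)$ are orthonormal. We write $\{A_i\}_{i=0}^D$ for the distance matrices, $\{E_i\}_{i=0}^D$ for the primitive idempotents, $p^h_{i,j}$ for the intersection numbers, and $q^h_{i,j}$ for the Krein parameters. The ordering $\{E_i\}_{i=0}^D$ is assumed to be $Q$-polynomial.
\medskip

\noindent A vertex $x$ is fixed once and for all. For $0\leq i\leq D$ let $\Gamma_i(x)$ be the set of vertices at distance $i$ from $x$. Let $E^*_i$ and $A^*_i$ be the diagonal matrices with $(y,y)$-entries $(A_i)_{x,y}$ and $|X|(E_i)_{x,y}$, respectively. Put $A=A_1$ and $A^*=A^*_1$. These two matrices generate the {\it subconstituent algebra} $T$. We use the following facts, which can be found in \cite[Section~3]{sub1} and \cite{survey}.
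\begin{enumerate}
\item[(Q1)] The matrices $A_i,E_i,A^*_i,E^*_i$ are real and symmetric. The algebra $M$ generated by $A$ has bases $\{A_i\}_{i=0}^D$ and $\{E_i\}_{i=0}^D$, and the $E_i$ are the projections onto the eigenspaces of $A$. Likewise, the algebra $M^*$ generated by $A^*$ has bases $\{A^*_i\}_{i=0}^D$ and $\{E^*_i\}_{i=0}^D$, and the $E^*_i$ are the projections onto the eigenspaces of $A^*$.
\item[(Q2)] $A_0=A^*_0=I$, \ $A_iA_j=\sum_h p^h_{i,j}A_h$, and $A^*_iA^*_j=\sum_h q^h_{i,j}A^*_h$.
\item[(Q3)] The scalars $p^h_{i,j}$ and $q^h_{i,j}$ are zero when one of $h,i,j$ exceeds the sum of the other two, and nonzero when one of them equals that sum.
\item[(Q4)] $E^*_iA_hE^*_j=0$ and $E_iA^*_hE_j=0$ when one of $h,i,j$ exceeds the sum of the other two.
\end{enumerate}
Write $A=\sum_i\theta_iE_i$ and $A^*=\sum_i\theta^*_iE^*_i$. The list (Q1)--(Q4) is unchanged if we exchange starred and unstarred symbols, and exchange $p^h_{i,j}$ with $q^h_{i,j}$. So each of its consequences has a {\it dual}, with the same proof.

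\section{Modules for the subconstituent algebra}

In this section we set up the parameters of an irreducible module, and prove the two lemmas on which Section 4 rests.
\medskip

\noindent A {\it $T$-module} is a $T$-invariant subspace of $V$. Since $A,A^*$ are real and symmetric, every $T$-module is an orthogonal direct sum of irreducible ones. Let $W$ be an irreducible $T$-module. If $E^*_iW=0$, then $\sum_{h<i}E^*_hW$ is a $T$-module by (Q4), so it is $0$ or $W$. By this and its dual, there are integers $r,t,d,d^*$ such that
\[
\{i \mid E^*_iW\neq0\}=\{r,\ldots,r+d\},\qquad \{i\mid E_iW\neq0\}=\{t,\ldots,t+d^*\}.
\]
We call $r,t,d,d^*$ the {\it endpoint}, {\it dual endpoint}, {\it diameter}, and {\it dual diameter} of $W$. They depend only on the isomorphism class of $W$. We call $W$ {\it thin} if every $E^*_iW$ and every $E_iW$ has dimension at most $1$.
\medskip

\noindent For all integers $i,j$ define
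\[
V_{i,j}=\Bigl(\sum_{h\leq i}E^*_hV\Bigr)\cap\Bigl(\sum_{h\leq j}E_hV\Bigr).
\]
Thus $V_{i,j}=0$ if $i<0$ or $j<0$. The first lemma is known, and we include its proof for completeness.

\begin{lemma}\label{lem:ITT} {\rm (See \cite[Lemma~4.5, Theorem~4.6]{ITT}.)}
With $W$ as above, we have $d^*=d$. Moreover $W\cap V_{i,j}=0$ if $i+j<r+t+d$, and
\[
W=\sum_{i+j=r+t+d}W\cap V_{i,j}.
\]
\end{lemma}
\begin{proof}
Set $\theta_h=\theta^*_h=0$ for $h\notin\{0,\ldots,D\}$. By (Q4),
\[
(A-\theta_jI)V_{i,j}\subseteq V_{i+1,j-1},\qquad (A^*-\theta^*_iI)V_{i,j}\subseteq V_{i-1,j+1}.
\]
So for each integer $n$, the sum $W_n=\sum_{i+j=n}W\cap V_{i,j}$ is a $T$-module, and equals $0$ or $W$. A nonzero summand has $i\geq r$ and $j\geq t$, so $W_n\subseteq V_{n-t,n-r}$. Hence $W_n\neq0$ implies $n\geq r+t+\max\{d,d^*\}$. On the other hand $E_tW\subseteq V_{r+d,t}$ and $E^*_rW\subseteq V_{r,t+d^*}$, so $W_n\neq0$ for $n=r+t+\min\{d,d^*\}$. All the assertions follow.
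\end{proof}

\begin{lemma}\label{lem:key}
Let $0\leq r\leq D$ and $0\neq v\in E^*_rV$. Then
\[
\dim Mv\geq D-2r+1.
\]
If equality holds, then $Mv$ is a $T$-module, and it has a basis $\{v_i\}_{i=r}^{D-r}$ such that $v_i\in E^*_iV$ and $v_{D-r}=A_Dv$.
\end{lemma}
\begin{proof}
By (Q4),
\begin{equation}\label{eq:supp}
A_hv\in\sum_{h-r\leq i\leq h+r}E^*_iV\qquad(0\leq h\leq D).
\end{equation}
Let $w$ be the largest $h$ such that $\langle A_hv,v\rangle\neq0$. It exists since $A_0=I$, and $w\leq 2r$ by \eqref{eq:supp}. For $0\leq i,j\leq D-w$ we have
\[
\langle A_{w+i}v,A_jv\rangle=\langle A_jA_{w+i}v,v\rangle=\sum_{h=0}^{w}p^h_{j,w+i}\langle A_hv,v\rangle.
\]
By (Q3) this is zero if $j<i$, and equals $p^w_{i,w+i}\langle A_wv,v\rangle\neq0$ if $j=i$. So these inner products form an invertible triangular matrix, and each of the lists
\[
A_0v,\,A_1v,\ldots,A_{D-w}v\qquad\hbox{and}\qquad A_wv,\,A_{w+1}v,\ldots,A_Dv
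\]
is linearly independent. In particular $\dim Mv\geq D-w+1\geq D-2r+1$.

Suppose that $\dim Mv=D-2r+1$, so that $w=2r$. For $r\leq i\leq D-r$, the subspaces
\[
{\rm Span}\{A_0v,\ldots,A_{i-r}v\},\qquad {\rm Span}\{A_{i+r}v,\ldots,A_Dv\}
\]
of $Mv$ have dimensions adding up to $D-2r+2$. So they have a nonzero vector $v_i$ in common. For $i=D-r$ we may take $v_i=A_Dv$. By \eqref{eq:supp} the first subspace lies in $\sum_{h\leq i}E^*_hV$ and the second lies in $\sum_{h\geq i}E^*_hV$, so $v_i\in E^*_iV$. The $D-2r+1$ vectors $v_i$ therefore form a basis for $Mv$ consisting of eigenvectors for $A^*$. Thus $Mv$ is invariant under $A^*$ as well as $A$.
\end{proof}

\section{The nucleus}

We now prove items (i), (ii) of the introduction.

\begin{definition} (See \cite{ds, nucleus}.)
An irreducible $T$-module with endpoint $r$, dual endpoint $t$, and diameter $d$ has {\it displacement} $r+t-D+d$. The {\it nucleus} $\mathcal N$ is the sum of the irreducible $T$-modules of displacement $0$.
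\end{definition}

\noindent An irreducible submodule of a sum of irreducible modules is isomorphic to one of the summands. So the irreducible $T$-submodules of $\mathcal N$ are exactly the irreducible $T$-modules of displacement $0$.

\begin{theorem}\label{thm:thin} {\rm (See \cite[Propositions~6.5, 6.10]{nucleus}.)}
Let $W$ be an irreducible $T$-module with endpoint $r$, dual endpoint $t$, and diameter $d$. Its displacement is nonnegative, and is zero if and only if $t=r$ and $d=D-2r$. In that case $r\leq D/2$, the module $W$ is thin, and
\[
A_DE^*_rW=E^*_{D-r}W,\qquad A^*_DE_rW=E_{D-r}W.
\]
\end{theorem}
\begin{proof}
Pick $0\neq v\in E^*_rW$. The vectors $E_iv$ span $Mv$, and at most $d^*+1=d+1$ of them are nonzero. By Lemma \ref{lem:key},
\begin{equation}\label{eq:chain}
d+1\geq\dim Mv\geq D-2r+1.
\end{equation}
So $2r-D+d\geq0$, and dually $2t-D+d\geq0$. The displacement is the average of these two numbers, which gives the first assertion. Suppose that both numbers are zero. Then equality holds throughout \eqref{eq:chain}, so $Mv$ is a nonzero $T$-submodule of $W$, and $Mv=W$. The basis in Lemma \ref{lem:key} shows that $\dim E^*_iW\leq1$ for all $i$, and that $A_DE^*_rW=E^*_{D-r}W$. Dually, $\dim E_iW\leq 1$ for all $i$, and $A^*_DE_rW=E_{D-r}W$.
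\end{proof}

\begin{theorem}\label{thm:iso} {\rm (See \cite[Proposition~6.11]{nucleus}.)}
Two irreducible $T$-submodules of $\mathcal N$ are isomorphic if and only if they have the same endpoint.
\end{theorem}
\begin{proof}
The condition is clearly necessary. Let $W,W'$ be distinct irreducible $T$-submodules of $\mathcal N$ with endpoint $r$. Then $W\cap W'=0$. Pick nonzero vectors $v\in E^*_rW$ and $v'\in E^*_rW'$. By the previous proof, $W=Mv$ and $W'=Mv'$ both have dimension $D-2r+1$. The nonzero vector $v+v'\in E^*_rV$ is killed by $E_i$ unless $r\leq i\leq D-r$, so $\dim M(v+v')\leq D-2r+1$. By Lemma \ref{lem:key}, $M(v+v')$ is a $T$-module of dimension $D-2r+1$. The two projections of $W\oplus W'$ commute with $T$, and map $M(v+v')$ onto $W$ and $W'$. Comparing dimensions, both $W$ and $W'$ are isomorphic to $M(v+v')$.
\end{proof}

\begin{theorem}\label{thm:split} {\rm (See \cite[Lemma~7.3, Theorem~7.5]{nucleus}.)}
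The nucleus is the direct sum of the subspaces $\mathcal N_i=V_{i,D-i}$ $(0\leq i\leq D)$.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:ITT} we have $\mathcal N\subseteq\sum_i\mathcal N_i$. Write $V$ as a direct sum of irreducible $T$-modules $W$. Since $V_{i,j}$ is the common kernel of some elements of $T$, it is the sum of the subspaces $W\cap V_{i,j}$. By Lemma \ref{lem:ITT}, only those $W$ with displacement at most $i+j-D$ contribute. Hence $\mathcal N_i\subseteq\mathcal N$. Since displacements are nonnegative, we also get $V_{i,j}=0$ for $i+j<D$. Therefore $(\mathcal N_0+\cdots+\mathcal N_{i-1})\cap\mathcal N_i\subseteq V_{i-1,D-i}=0$, and the sum is direct.
\end{proof}

\section{Dual polar graphs}

In this section we recall the dual polar graphs, and make three geometric observations.
\medskip

\noindent Consider a finite-dimensional vector space over $GF(q)$ with a nondegenerate quadratic, symplectic, or Hermitean form of Witt index $D$. A subspace is {\it isotropic} if the form is identically zero on it. For the rest of the paper, $\Gamma$ is the associated {\it dual polar graph}. Its vertices are the maximal isotropic subspaces, all of which have dimension $D$. Two vertices are adjacent if they meet in dimension $D-1$. Define $\beta$ according to the type of the form:
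\[
\begin{array}{c|cccccc}
\hbox{type} & B_D & C_D & D_D & {}^2D_{D+1} & {}^2A_{2D} & {}^2A_{2D-1}\\ \hline
\beta & q & q & 1 & q^2 & q^{3/2} & q^{1/2}
\end{array}
\]
In the last two cases $q$ is a square. Abbreviate $[n]=(q^n-1)/(q-1)$. The following facts are standard; see \cite[Sections~8.4, 9.4]{BCN}.
\begin{enumerate}
\item[(P1)] $\Gamma$ is distance-regular with $\partial(y,z)=D-\dim(y\cap z)$. It has valency $\beta[D]$ and intersection number $a_1=\beta-1$. It is bipartite if and only if $\beta=1$.
\item[(P2)] The eigenvalues of $\Gamma$, in decreasing order, are $\theta_i=\beta[D-i]-[i]$ $(0\leq i\leq D)$. This ordering is $Q$-polynomial.
\item[(P3)] Let $\eta$ be an isotropic subspace of dimension $D-i$, with $i\geq1$. The vertices containing $\eta$ induce the dual polar graph of $\eta^\perp/\eta$, which has diameter $i$ and the same $q,\beta$.
\end{enumerate}
As in \cite{nucleus}, we use the ordering in (P2). For a quadratic form, orthogonality refers to the associated bilinear form. A sum of two mutually orthogonal isotropic subspaces is isotropic. Since vertices are maximal,
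\begin{equation}\label{eq:max}
\hbox{an isotropic subspace orthogonal to a vertex $y$ is contained in $y$.}
\end{equation}
We say that a subspace {\it covers} each of its hyperplanes.

\begin{lemma}\label{lem:opp}
Let $0\leq r\leq D$, $y\in\Gamma_r(x)$, and $z\in\Gamma_{D-r}(x)$. Then $\partial(y,z)=D$ if and only if $x\cap y\cap z=0$.
\end{lemma}
\begin{proof}
Suppose that $x\cap y\cap z=0$. Counting dimensions gives $x=(x\cap y)+(x\cap z)$, so $y\cap z$ is orthogonal to $x$. By \eqref{eq:max} we get $y\cap z\subseteq x$, so $y\cap z=0$. The converse is clear from (P1).
\end{proof}

\begin{lemma}\label{lem:comp}
If $y,z$ are adjacent vertices, then $x\cap y$ and $x\cap z$ are equal, or one covers the other.
\end{lemma}
\begin{proof}
The dimensions differ by at most $1$ by (P1), so it suffices to show that one subspace contains the other. Suppose that some $u\in x\cap y$ is not in $z$. Then $y$ is spanned by $y\cap z$ and $u$, both of which are orthogonal to $x\cap z$. So $x\cap z\subseteq y$ by \eqref{eq:max}.
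\end{proof}

\begin{lemma}\label{lem:gate}
Let $\eta$ be an isotropic subspace of dimension $D-i$, and let $y\in X$. The number of neighbors of $y$ that contain $\eta$ is $\beta[i]$ if $\eta\subseteq y$, is $1$ if $\eta$ covers $\eta\cap y$, and is $0$ otherwise.
\end{lemma}
\begin{proof}
The first case follows from (P1), (P3), and is trivial for $i=0$. If a neighbor $z$ of $y$ contains $\eta$, then $\eta\cap y=\eta\cap(y\cap z)$ has codimension at most $1$ in $\eta$. This gives the last case. In the middle case, pick $u\in\eta\setminus y$. By \eqref{eq:max}, $H=y\cap u^\perp$ is a hyperplane of $y$, and it contains $\eta\cap y$. So $H$ and $u$ span a neighbor of $y$ that contains $\eta$. Any such neighbor $z$ has $y\cap z\subseteq H$, hence $y\cap z=H$, and so $z$ is spanned by $H$ and $u$.
\end{proof}

\section{The projective geometry $L_D(q)$}

The subspaces of the vertex $x$, ordered by inclusion, form the projective geometry $L_D(q)$. In this section we attach two vectors to each subspace, and apply $A$ to them.

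\begin{definition}
Let $\mathcal P$ be the set of subspaces of $x$, and let $\mathcal P_i$ consist of those of dimension $D-i$. For $\eta\in\mathcal P$ define
\[
C_\eta=\{y\in X\mid x\cap y=\eta\},\qquad
\eta^{\mathcal N}=\sum_{y\in C_\eta}\hat y,\qquad
\eta^\vee=\sum_{y\in X,\ \eta\subseteq y}\hat y.
\]
\end{definition}

\noindent By (P1), $\Gamma_i(x)$ is the disjoint union of the sets $C_\eta$ with $\eta\in\mathcal P_i$.

\begin{lemma}\label{lem:count}
Let $\zeta\in\mathcal P_j$, $y\in C_\zeta$, and $\eta\in\mathcal P$. The number of neighbors of $y$ in $C_\eta$ is
\[
\begin{cases}
1,&\hbox{if $\eta$ covers $\zeta$;}\\
(\beta-1)[j],&\hbox{if $\eta=\zeta$;}\\
\beta q^j,&\hbox{if $\zeta$ covers $\eta$;}\\
0,&\hbox{otherwise.}
\end{cases}
\]
Moreover, every set $C_\eta$ is nonempty.
\end{lemma}
\begin{proof}
The last case is Lemma \ref{lem:comp}. For the others we combine that lemma with Lemma \ref{lem:gate}. If $\eta$ covers $\zeta=\eta\cap y$, then exactly one neighbor of $y$ contains $\eta$, and it lies in $C_\eta$. There are $[j]$ such subspaces $\eta$. They account for $[j]$ of the $\beta[j]$ neighbors that contain $\zeta$, and the rest of those neighbors lie in $C_\zeta$. If $\zeta$ covers $\eta$, then the neighbors in $C_\eta$ are those that contain $\eta$ but not $\zeta$. They number $\beta[j+1]-\beta[j]=\beta q^j$. This is positive and $C_x=\{x\}$, so every $C_\eta$ is nonempty by downward induction on $\dim\eta$.
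\end{proof}

\begin{theorem}\label{thm:action} {\rm (See \cite[Theorem~13.11]{nucleus} for $\Gamma$ nonbipartite.)}
For $0\leq i\leq D$ and $\eta\in\mathcal P_i$ we have $A^*\eta^{\mathcal N}=\theta^*_i\eta^{\mathcal N}$ and
\[
A\eta^{\mathcal N}=a_1[i]\,\eta^{\mathcal N}
+\sum_{\substack{\zeta\in\mathcal P\\ \eta\ {\rm covers}\ \zeta}}\zeta^{\mathcal N}
+(a_1+1)q^{i-1}\sum_{\substack{\zeta\in\mathcal P\\ \zeta\ {\rm covers}\ \eta}}\zeta^{\mathcal N}.
\]
\end{theorem}
\begin{proof}
The first equation holds since $\eta^{\mathcal N}\in E^*_iV$. The $y$-coordinate of $A\eta^{\mathcal N}$ is the number of neighbors of $y$ in $C_\eta$, so the second equation restates Lemma \ref{lem:count}.
\end{proof}

\begin{lemma}\label{lem:vee}
For $0\leq i\leq D$ and $\eta\in\mathcal P_i$ we have $\eta^\vee\in\mathcal N_i$.
\end{lemma}
\begin{proof}
The subspace $\eta$ has $[D-i]$ hyperplanes, and $[D-i]=\beta[i]-\theta_{D-i}$ by (P2). Comparing coordinates by means of Lemma \ref{lem:gate}, we get
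\[
(A-\theta_{D-i}I)\eta^\vee=\sum_{\eta\ {\rm covers}\ \zeta}\zeta^\vee.
\]
By induction on $\dim\eta$, the product $\prod_{h=0}^{D-i}(A-\theta_hI)$ kills $\eta^\vee$. So $\eta^\vee\in\sum_{h\leq D-i}E_hV$. Every vertex containing $\eta$ is within distance $i$ of $x$, so $\eta^\vee\in\sum_{h\leq i}E^*_hV$.
\end{proof}

\section{The nucleus of a dual polar graph}

We can now identify the nucleus. In the first theorem and its corollary, $\Gamma$ is allowed to be bipartite.

\begin{theorem}\label{thm:basis} {\rm (See \cite[Theorem~13.10]{nucleus} for $\Gamma$ nonbipartite.)}
The vectors $\eta^{\mathcal N}$ $(\eta\in\mathcal P)$ form an orthogonal basis for $\mathcal N$.
\end{theorem}
\begin{proof}
These vectors are nonzero and have disjoint supports. Their span $U$ is a $T$-module by Theorem \ref{thm:action}. We must show that $U=\mathcal N$.

The equations $\eta^\vee=\sum_{\eta\subseteq\zeta\subseteq x}\zeta^{\mathcal N}$ are unitriangular, so the vectors $\eta^\vee$ form a basis for $U$. Hence $U\subseteq\mathcal N$, by Lemma \ref{lem:vee} and Theorem \ref{thm:split}.

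Conversely, let $W$ be an irreducible $T$-module with displacement $0$ and endpoint $r$. By Lemma \ref{lem:opp}, for $y\in\Gamma_r(x)$ we have
\[
E^*_{D-r}A_D\hat y=\sum_{\eta\in\mathcal P_{D-r},\ \eta\cap y=0}\eta^{\mathcal N}\in U.
\]
By this and Theorem \ref{thm:thin},
\[
0\neq E^*_{D-r}W=E^*_{D-r}A_DE^*_rW\subseteq U.
\]
Thus $W\cap U$ is a nonzero $T$-submodule of $W$, and $W\subseteq U$. Therefore $\mathcal N\subseteq U$.
\end{proof}

\noindent Recall that $|\mathcal P_i|$ is the $q$-binomial coefficient $\binom{D}{i}_q$.

\begin{corollary}
We have $\dim\mathcal N=\sum_{i=0}^D\binom{D}{i}_q$. For $0\leq r\leq D/2$, a decomposition of $\mathcal N$ into irreducible $T$-modules has $\binom{D}{r}_q-\binom{D}{r-1}_q$ summands with endpoint $r$, where $\binom{D}{-1}_q=0$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:basis}, $\dim E^*_i\mathcal N=|\mathcal P_i|$. For $i\leq D/2$, Theorem \ref{thm:thin} shows that this is the number of summands with endpoint at most $i$.
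\end{proof}

\noindent It remains to interpret the basis in terms of connected components.

\begin{theorem}\label{thm:conn} {\rm (See \cite[Theorem~11.5, Lemma~13.8]{nucleus}.)}
Assume that $\Gamma$ is nonbipartite. For $0\leq i\leq D$, the sets $C_\eta$ $(\eta\in\mathcal P_i)$ are the connected components of the subgraph induced on $\Gamma_i(x)$. Consequently, the characteristic vectors of all these components form an orthogonal basis for $\mathcal N$.
\end{theorem}
\begin{proof}
The case $i=0$ is trivial, so let $i\geq1$. By Lemma \ref{lem:count}, no edge joins two of the given sets, and each one induces a nonempty regular graph of valency $(\beta-1)[i]$. Suppose that some $C_\eta$ is disconnected. Then the characteristic vectors of two of its components have a nonzero linear combination $v$ with coordinate sum $0$, and
\[
\langle Av,v\rangle=(\beta-1)[i]\langle v,v\rangle.
\]
The vector $v$ is supported on the vertices that contain $\eta$. By (P1)--(P3), these vertices induce a connected regular graph with second largest eigenvalue $\beta[i-1]-1$. Since $v$ is orthogonal to the all-ones vector, we get $(\beta-1)[i]\leq\beta[i-1]-1$, that is, $\beta q^{i-1}+1\leq[i]$. This is impossible, because $\beta\geq2$ and $[i]<2q^{i-1}$. The last assertion follows from Theorem \ref{thm:basis}.
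\end{proof}

\end{document}
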